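\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand\kbar{{\overline{k}}}
\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\G{\mathcal{G}}
\newcommand\T{\mathcal{T}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\va{\mathbf{a}}
\newcommand\vb{\mathbf{b}}
\newcommand\vx{\mathbf{x}}
\newcommand\sm{\mathrm{sm}}
\newcommand\unb{\mathrm{unb}}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Cor{Cor}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\ord{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{terminology}{Terminology}
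\numberwithin{equation}{section}

\begin{document}

\title[Strong approximation with three non-split fibers]{Strong approximation for norm equations with three non-split fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the variety $P(t)=N_{K/k}(z)$ over a number field $k$. Suppose that at most three roots of $P$ give non-split fibers, and that each of these is split by a quadratic extension of its residue field. We prove strong approximation with Brauer--Manin obstruction off any one place, subject to an unboundedness condition there. This extends a theorem of Derenthal and Wei on quadratic polynomials and quartic fields to, for instance, cubic polynomials and sextic fields. It also gives an integral Hasse principle for the representation of three shifted integers by three unrelated binary quadratic forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
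\tableofcontents

\section{Introduction}

Fix a number field $k$, an \'etale $k$-algebra $K$ of dimension $n\ge1$ and a non-constant polynomial $P\in k[t]$. This paper concerns strong approximation on the variety $X\subset\AAA^{n+1}_k$ given by
\begin{equation}\label{eq:norm}
P(t)=N_{K/k}(z).
\end{equation}
In the cases considered here, descent leads to intersections of two affine quadrics in six variables. We construct integral points on them from rational points, by moving along conics with the help of units.

\subsection*{Background}

For a root $\alpha\in\kbar$ of $P$, let $m(\alpha)$ be the least degree over $k(\alpha)$ of a field factor of $K\otimes_k k(\alpha)$. The fiber of $X\to\AAA^1_k$ over $\alpha$ is split if and only if $m(\alpha)=1$.

Derenthal and Wei \cite[Theorem~1.1]{DW} proved strong approximation with Brauer--Manin obstruction off an archimedean place at which $t$ is unbounded, when $P$ is an irreducible quadratic polynomial and $K$ is a quartic field containing its roots. In that case there are two roots, both with $m(\alpha)=2$, and the proof ends with strong approximation on a single quadric. Their Question~1.3 proposes a statement for all $P$ and $K$.

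Cao, Wei and Xu \cite{CWX} obtained strong approximation with Brauer--Manin obstruction off the set of all archimedean places when every fiber is split. Under Schinzel's hypothesis they also treated cyclic extensions; see \cite{Gu,Mi} for other conditional results. Colliot-Th\'el\`ene and Harari \cite[Introduction]{CTH} had singled out the case $[K:k]=2$, $\deg P\ge3$ as inaccessible to the methods then known. Strong approximation on other intersections of two quadrics is studied in \cite{WXZ}.

For rational points more is known. In particular, the fibration method applies when the non-split fibers have total degree three and are split by quadratic extensions \cite{CTSk}, \cite[Theorem~1.3]{HWW}. We prove an integral counterpart of this for (\ref{eq:norm}), in which the fiber at infinity is not counted.

\subsection*{Our results}

Let $L$ be the quotient of $k[t]$ by the radical of $(P)$, and let $\theta\in L$ be the class of $t$. For a place $v$, let $X_v^\unb$ be the closure in $X^\sm(k_v)$ of the set of points with
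\begin{equation}\label{eq:unb}
t-\theta\in k_v^\times\cdot N_{K\otimes L/L}\bigl((K\otimes_kL_v)^\times\bigr).
\end{equation}
For archimedean $v$, this is the part of $X^\sm(k_v)$ above the unbounded connected components of $t(X^\sm(k_v))$; see Lemma~\ref{lem:arch}. Some such restriction is needed, by \cite[Example~6.2]{DW}.

\begin{theorem}\label{thm:main}
Assume that $m(\alpha)\le2$ for every root $\alpha\in\kbar$ of $P$, with equality for at most three distinct roots. Let $v_0$ be any place of $k$. Then the closure of $X^\sm(k)$ in $X(\AAA_k^{v_0})$ contains the image of
\[
\bigl(X_{v_0}^\unb\times X^\sm(\AAA_k^{v_0})\bigr)^{\Br_1(X^\sm)}.
\]
In particular, \cite[Question~1.3]{DW} has an affirmative answer for $X$.
\end{theorem}

The degrees of $P$ and $K$ and the multiplicities of the roots are not restricted, and $v_0$ may be finite. The following case contains \cite[Theorem~1.1]{DW} and its analogue in the next degree.

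\begin{cor}\label{cor:sextic}
Let $P$ be irreducible of degree $2$ or $3$, and let $K$ be a quadratic extension of $k[t]/(P)$. Let $v_0$ be an archimedean place such that $t(X(k_{v_0}))$ has no bounded connected component. Then $X$ satisfies strong approximation with Brauer--Manin obstruction off $v_0$.
\end{cor}

Theorem~\ref{thm:main} also applies to $x^2-ay^2=P(t)$ whenever $P$ has at most three distinct roots, whatever its factorization. It is deduced from the next result, in which there is no Brauer--Manin obstruction and the quadratic extensions need not come from $k$.

\begin{theorem}\label{thm:torsor}
Let $L=k[\theta]=\prod L_i$ be an \'etale $k$-algebra of dimension $3$, with fields $L_i$. Let $E=\prod E_i$ with quadratic field extensions $E_i/L_i$, and let $b\in L^\times$. Suppose that the variety
\begin{equation}\label{eq:Y}
Y:\quad t-\theta=b\,N_{E/L}(z)
\end{equation}
has an adelic point. Then $Y$ satisfies strong approximation off a place $v_0$ if and only if $b\in k_{v_0}^\times N_{E/L}(E_{v_0}^\times)$.
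\end{theorem}

Corollary~\ref{cor:forms} spells this out for three binary quadratic forms over $\ZZ$.

\subsection*{Techniques}

The descent in Section~\ref{sec:descent} follows \cite{DW,DSW}. The function $t$ may be bounded on $Y(k_v)$ at some finite places, and then $Y$ carries no polynomial family of solutions in which $t$ varies. We use affine conics instead.

Weak approximation on $Y$ is known from \cite{CTSS}. In Section~\ref{sec:conics} we show that $Y$ contains many conics. Class field theory then gives a point on a suitable conic that meets all the local requirements, except for a denominator at one prime $\p$. Reflecting the plane of this conic produces a family of conics through that point, all with the same norm one torus. On one of them, a unit of the torus removes the denominator. The unit must be congruent to $1$ modulo a value of a binary quartic form, away from $\p$, and have prescribed behavior at $\p$. Section~\ref{sec:units} shows that both requirements can be met.

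Conics on intersections of two quadrics were used for rational points by Salberger \cite{Sa} and Heath-Brown \cite{HB}. Moving integral points along conics by units is the method of Beukers \cite{Be} and Hassett--Tschinkel \cite{HT} for Zariski density. Controlling the $p$-part of the exponent of $(\OO/\mathfrak n)^\times$ is familiar from the congruence subgroup problem \cite{BMS}.

\subsection*{What remains open}

We do not settle \cite[Question~1.3]{DW} in general. In particular, we do not reach $x^2-ay^2=P(t)$ for a general quartic $P$. There the torsors are intersections of three quadrics, and our reflections have no evident analogue.

\begin{terminology}
For a $k$-vector space $A$ we put $A_v=A\otimes_kk_v$. The adeles without $v_0$-component are denoted by $\AAA_k^{v_0}$. A variety $Z$ satisfies \emph{strong approximation off $v_0$} if $Z(k)$ is dense in the image of $Z(\AAA_k)$ in $Z(\AAA_k^{v_0})$. For the version \emph{with Brauer--Manin obstruction}, replace $Z(\AAA_k)$ by $Z(\AAA_k)^{\Br(Z)}$. We write $Z^\sm$ for the smooth locus and $\Br_1$ for the algebraic Brauer group. The bilinear form of a quadratic form $Q$ is normalized by $Q(x,x)=Q(x)$.
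\end{terminology}

\section{Descent}\label{sec:descent}

We use the following form of Hecke's equidistribution theorem twice.

\begin{lemma}\label{lem:hecke}
Let $k'/k$ be a finite field extension, and let $S$ be a finite set of places of $k$ containing $v_0$ and the archimedean places. Let $\pi\in k_{v_0}^\times$ with $|\pi|\ne1$, let $\nu$ be an idele of $k'$, and let $\mathcal U$ be a neighborhood of $1$ in $\prod_{v\in S}k_v'^\times$. For infinitely many primes $\mathfrak P$ of $k'$ of absolute degree one, there is $x\in k'^\times$ such that $x/\nu$ lies in $\pi^\ZZ\mathcal U$ at $S$ and generates $\mathfrak P$ outside $S$.
\end{lemma}

\begin{proof}
The quotient of the idele class group of $k'$ by $\pi^\ZZ$ and the local units outside $S$ is compact. The $L$-function of each non-trivial character of this quotient is regular and non-zero at $1$. Hence the classes of uniformizers are equidistributed in it for the Dirichlet density \cite[Chapter~XV]{La}. Apply this to a neighborhood of the class of $\nu^{-1}$.
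\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:torsor}]
Write $P=c\prod P_i^{e_i}$ with distinct monic irreducible $P_i$. Put $L_i=k[t]/(P_i)$, $A_i=K\otimes_kL_i$ and $A=\prod A_i$. Let $U\subset X^\sm$ be given by $P(t)\ne0$. Over $\kbar$, the equation of $X$ is $c\prod(t-\alpha)^{e_\alpha}=z_1\cdots z_n$. The Picard group of $U_\kbar$ vanishes, and the complement of $U_\kbar$ consists of the divisors $D_{\alpha,j}=\{t=\alpha,\ z_j=0\}$, with
\[
\operatorname{div}(t-\alpha)=\sum_jD_{\alpha,j},\qquad \operatorname{div}(z_j)=\sum_\alpha e_\alpha D_{\alpha,j}.
\]
Thus $\kbar[X^\sm]^\times=\kbar^\times$, and the Picard group of $X^\sm_\kbar$ is finitely generated.

Let $(x_v)$ be an adelic point as in the theorem. By \cite[Theorem~3]{Sk}, it lifts to a universal torsor $\T\to X^\sm$. By the local description of torsors \cite[Theorem~2.3.1, Corollary~2.3.4]{CTS}, there are $\rho\in L^\times$ and $\zeta\in K^\times$ such that $\T_U$ is the open subset $P(t)\ne0$ of
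\[
\mathcal Y:\quad t-\theta=\rho\,N_{A/L}(y),
\]
and such that $\T_U\to U$ extends to the morphism
\[
\mathcal Y\to X,\qquad(t,y)\mapsto\Bigl(t,\zeta\prod_iN_{A_i/K}(y_i)^{e_i}\Bigr).
\]
This is \cite[Proposition~2 and the remark following its proof]{DSW}. The computation there uses only the divisors above, so it applies to \'etale algebras as well.

Fix a large finite set $S$ containing $v_0$, the archimedean places, and all places where the data have bad reduction or the residue field has at most $\deg P$ elements. For $v\in S\setminus\{v_0\}$, move the lift of $x_v$ slightly to a point $(t_v,y_v)\in\T_U(k_v)$. It suffices to find a point of $\mathcal Y(k)$ that is close to these points and integral outside $S$. The image of $\T(k_{v_0})$ is an open neighborhood of $x_{v_0}$, so it contains a point satisfying (\ref{eq:unb}). Therefore there is $y_{v_0}\in A_{v_0}^\times$ with $\rho N_{A/L}(y_{v_0})\in k_{v_0}^\times$.

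Let $E_i$ be a field factor of $A_i$ of least degree. Write $A=E\times E'$ with $E=\prod E_i$, and $y_v=(z_v,y_v')$. Apply Lemma~\ref{lem:hecke}, with $\pi$ a square, to each field factor of $E'$. We obtain $y'\in E'^\times$ that is close to $y'_v$ for $v\in S\setminus\{v_0\}$ and such that $y'/y'_{v_0}$ is a square. Outside $S$, its components generate primes of degree one above distinct places of $k$. Put $b=\rho N_{E'/L}(y')$, and consider the closed subvariety
\[
Y':\quad t-\theta=b\,N_{E/L}(z)
\]
of $\mathcal Y$ obtained by fixing $y'$.

For $v\in S\setminus\{v_0\}$ it has points close to $(t_v,z_v)$. Since squares in $L_{v_0}$ are norms from $E_{v_0}$, we have $b\in k_{v_0}^\times N_{E/L}(E_{v_0}^\times)$; this also gives $k_{v_0}$-points with $t$ large. For $v\notin S$, the element $b$ is a unit at $v$ or generates a single prime of degree one. In both cases there is $t\in\OO_v$ such that $(t-\theta)/b$ is a unit, hence the norm of a unit. So $Y'$ has $\OO_v$-points.

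It remains to see that $Y'$ satisfies strong approximation off $v_0$. An equation with $E_i=L_i$ expresses $z_i$ as a polynomial in $t$, and omitting it does not change $Y'$ up to isomorphism. The remaining $L_i$ have total degree $r\le3$. For $r\le1$, the variety $Y'$ is an affine space. For $r=2$, it is a quadric $q=1$, with $q$ a non-degenerate quaternary form that is isotropic at $v_0$, and we apply the strong approximation theorem \cite[104:3]{OM}. For $r=3$, we apply Theorem~\ref{thm:torsor}.
\end{proof}

\section{Conics on the torsors}\label{sec:conics}

Let $Y$ be as in Theorem~\ref{thm:torsor}. Write $E=L(\sqrt d)$ with $d=(d_i)\in L^\times$, and $N=N_{E/L}$. Let $k_E/k$ be the splitting field of $E$. Let $F$ be the characteristic polynomial of $\theta$, with roots $a_1,a_2,a_3$. The linear form $\tau(x)=\Tr_{L/k}(x/F'(\theta))$ gives the coefficient of $\theta^2$ in $x\in L$. On $V=E\oplus k$, with coordinates $(z,w)$, consider the quadratic forms
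\[
R=\tau(bN(z)),\qquad Q_\lambda=\tau\bigl((\lambda-\theta)bN(z)\bigr)-w^2\quad(\lambda\in k).
\]
They lie in one pencil, which defines $Y^c\subset\PP(V)=\PP^6$. We identify $Y$ with the set of their common zeros with $w=1$.

Over $k_E$ there are coordinates $(r_i,s_i)_{1\le i\le3}$ on $E$ in which
\begin{equation}\label{eq:diag}
R=\sum\nu_ir_is_i,\qquad Q_\lambda=\sum\mu_ir_is_i-w^2,
\end{equation}
where $\nu_i=1/F'(a_i)$ and $\mu_i=(\lambda-a_i)\nu_i$. Note that $\sum\nu_i=\sum\mu_i=0$. Every non-zero member of the pencil has rank at least $5$, and $Y^c$ is not a cone. Its singular points are the six coordinate points of $\PP(E)$. They are permuted like the homomorphisms $E\to\kbar$, so none is rational.

The variety $Y^c$ is geometrically integral, and so is each hyperplane section, which moreover spans its hyperplane. Indeed, on the whole space or on a hyperplane, one member of the pencil has rank at least $5$, so its coordinate ring is factorial by the Klein--Nagata theorem. A second member is prime in that ring, since no member has rank at most $2$. The same argument applies modulo almost every prime.

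\begin{lemma}\label{lem:WA}
For every $b\in L^\times$, the variety (\ref{eq:Y}) satisfies the Hasse principle and weak approximation.
\end{lemma}

\begin{proof}
Let $Z\subset\PP^6$ be a geometrically integral complete intersection of two quadrics over a number field that is not a cone. By \cite[Theorems~A and~3.11]{CTSS}, the variety $Z^\sm$ satisfies weak approximation if it has a rational point, and it satisfies the Hasse principle if $Z$ has two singular points that are conjugate over a quadratic extension. See also the introduction of \cite{Sa}.

This proves the lemma if $L$ has a factor $k$. Otherwise $L$ is a cubic field, and it shows that $Y(L)\ne\emptyset$ if $Y$ has points everywhere locally. By the theorems of Amer--Brumer and Springer \cite[\S2.1]{CT}, an intersection of two quadrics with a point of odd degree has a rational point. So $Y^c$ has a $k$-point, which is necessarily smooth.
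\end{proof}

We call a non-degenerate form of rank $7$ \emph{split} if its Witt index is $3$.

\begin{lemma}\label{lem:lambda}
There is $\lambda\in k$ with $F(\lambda)\ne0$ such that $Q_\lambda$ is split.
\end{lemma}

\begin{proof}
For $c\in L^\times$, let $\phi_c=\tau(cbN(z))-w^2$. Its isometry class depends only on $c$ modulo norms. Its determinant modulo squares is independent of $c$, and its Hasse invariant differs from that of $\phi_1$ by $\Cor_{L/k}(c,d)$ \cite[Theorem~4.3]{BCM}. Hence there is $\gamma\in\Br(k)$ such that, for $c\in L_v^\times$, the condition $\Cor(c,d)=\gamma_v$ is necessary for $\phi_c$ to be split over $k_v$, and is sufficient if $v$ is finite.

We first find, for each $v$, some $\lambda_v\in k_v$ such that $Q_{\lambda_v}$ is split. For complex $v$ this is clear. For real $v$, we use Mordell's signature argument. The signature of $Q_\lambda|_E$ is even, changes by $0$ or $\pm4$ at each real root of $F$, and has opposite values near $\pm\infty$. So it takes the value $0$ or $2$, as required.

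Let $v$ be finite. If $d$ is a square in $L_v$, then $Q_\lambda|_E$ is hyperbolic whenever $F(\lambda)\ne0$. Otherwise $\Cor(\,\cdot\,,d)$ is a non-trivial character of $L_v^\times$, and it suffices to show that it is not constant on the invertible elements $\lambda-\theta$. Suppose that it is. Taking $\lambda$ large shows that it vanishes on $k_v^\times$ and on these elements, hence on all invertible elements of $H=k_v+k_v\theta$. But if $x\in L_v^\times$ has three distinct conjugates, then $xH\cap H\ne0$ exhibits $x$ as a quotient of two invertible elements of $H$. Such $x$ are dense, a contradiction.

For almost all $v$ we take $\lambda_v-\theta$ to be a unit. Put
\[
\sigma_i=\sum_v\inv_v\Cor_{L_i/k}(\lambda_v-\theta,d_i)\in\tfrac12\ZZ/\ZZ.
\]
Then $\sum\sigma_i=\sum_v\inv_v\gamma=0$. Suppose that all $\sigma_i$ vanish. By class field theory there is $c\in L^\times$ with $\lambda_v-\theta\in cN(E_v^\times)$ for all $v$. Lemma~\ref{lem:WA} gives $\lambda\in k$ with $\lambda-\theta\in cN(E^\times)$. Then $Q_\lambda$ is split everywhere locally, hence split.

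Let $\chi_i:\Gal(\kbar/k)\to\frac12\ZZ/\ZZ$ be the character attached to the square class of $N_{L_i/k}(d_i)$. At a large place $v$ with $\sum_i\chi_i(\mathrm{Frob}_v)=0$, we may replace $\lambda_v$ by the inverse of a uniformizer. This adds $\chi_i(\mathrm{Frob}_v)$ to $\sigma_i$. By Chebotarev's theorem we can therefore make all $\sigma_i$ vanish, unless a non-empty proper subfamily of the $\chi_i$ has sum zero.

In that case, as no $d_i$ is a square, we have $L=L'\times k$, and the component $d'\in L'$ of $d$ has square norm. By Hilbert's Theorem~90 we may assume $d'\in k$. After a translation, $F(t)=tG(t)$. By Lemma~\ref{lem:WA} we may change $b$ by a norm so that $b=t_0-\theta$ with $t_0\in k$. Take $\lambda=G(0)/t_0$. Then
\[
\frac{(\lambda-\theta)b}{F'(\theta)}=\Bigl(-\frac{G(t_0)}{t_0\,G'(\theta)},\ 1\Bigr)\in L'^\times\times k^\times .
\]
Since $\Tr_{L'/k}(1/G'(\theta))=0$, the form $Q_\lambda$ vanishes on the plane $k(\sqrt{d'})\subset L'(\sqrt{d'})$. It also vanishes on the vector $z=(0,1)$, $w=1$, which is orthogonal to this plane.
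\end{proof}

From now on we fix such a form $Q=Q_\lambda$, and $\perp$ refers to $Q$. Let $\G$ be the variety of totally $Q$-isotropic subspaces $\Pi\subset V$ of dimension $3$. It is smooth and geometrically integral of dimension $6$. Those $\Pi$ that contain a given isotropic vector $x\ne0$ correspond to the isotropic planes of $x^\perp/x$ and form a $\PP^3$. The isotropic planes in a given hyperplane of $x^\perp/x$ form a curve. Consequently:
\begin{equation}\label{eq:indep}
\parbox{0.8\textwidth}{two independent linear forms on $x^\perp/x$ remain independent on $\Pi/x$ for general $\Pi\ni x$.}
\end{equation}

Put $l=\Pi\cap E$. We call $\Pi$ \emph{regular} if $\dim l=2$ and $R$ is non-degenerate on both $\Pi$ and $l$. Then $C^c=\PP(\Pi)\cap Y^c$ is a smooth conic, and $C=C^c\cap Y$ is the complement of two points at infinity.

For regular $\Pi$, let $y_0$ span the $R$-orthogonal complement of $l$ in the three-dimensional space $\Pi^\perp\cap E$. Then $\Pi^\perp=\Pi\oplus ky_0$, so $Q(y_0)\ne0$. Define
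\[
\kappa=R(y_0)/Q(y_0),\qquad R'=R-\kappa Q,\qquad W=\{y\in E:R'(y,l)=0\}.
\]
We have $R'=R$ on $\Pi$, $E=l\oplus W$ and $W\cap\Pi^\perp=ky_0$. Thus $y\mapsto Q(y,\cdot)$ maps $W$ onto the dual of $\Pi$. For each $x\in\PP(\Pi)$ we therefore have a plane conic
\[
\Gamma_x=\{R'=0\}\subset\PP(W\cap x^\perp),
\]
and it passes through $y_0$.

\begin{lemma}\label{lem:general}
There is a dense open subset $\G^0\subset\G$ consisting of regular $\Pi$ with the following property. For each point at infinity $\xi$ of $C$, the conic $\Gamma_\xi$ is smooth, and $Q$ has a simple zero $y$ on it, defined over $k_E(\xi)$, such that
\begin{enumerate}
\item the linear form $R'(y,\cdot)$ is non-zero on $\Pi$;
\item $Q(y,\cdot)=0$ is a line in $\PP(\Pi)$ meeting $C^c$ in $\xi$ and in a point of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\kbar$. The equations
\[
r_3=r_1,\quad\mu_3s_3=-\mu_1s_1,\quad s_2=r_2,\quad w=\sqrt{\mu_2}\,r_2
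\]
define an element of $\G$ on which $R=\nu_1\frac{a_1-a_3}{\lambda-a_3}r_1s_1+\nu_2r_2^2$. It is regular. The only non-zero coordinates of $y_0$ are $r_2=-s_2$, so $\kappa=1/(\lambda-a_2)$. Permuting the indices shows that $\kappa$ is a non-constant function of $\Pi$. Hence a general $\Pi$ is regular and has $\nu_i-\kappa\mu_i\ne0$ for all $i$.

The points at infinity of $Y^c$ form the threefold $r_1s_1=r_2s_2=r_3s_3$. The common value is zero only on a surface, and the $\Pi$ meeting this surface form a set of dimension at most $5$. So we may assume that $\xi=(r_i^0,s_i^0)_i$ has $r_i^0s_i^0=c\ne0$. By the same dimension count, we may assume that $\Pi$ is general among the subspaces containing $\xi$.

The vectors of $E$ orthogonal to $\xi$ for both $Q$ and $R$ form $\kbar\xi\oplus D$, where $D=\{(u_ir_i^0,-u_is_i^0)_i\}$. The space $W\cap\xi^\perp$ is another complement to $\xi$ there, and its projection to $D$ is an isometry for both forms. On $D$ we have
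\[
R=-c\sum\nu_iu_i^2,\qquad Q=-c\sum\mu_iu_i^2 .
\]
Thus $\Gamma_\xi$ is smooth, and $Q$ has four distinct zeros $y$ on it. They correspond to the vectors $\eta\in D$ with $u=(1,\pm1,\pm1)$, so they are simple and defined over $k_E(\xi)$.

On $\Pi$ we have $Q(y,\cdot)=Q(\eta,\cdot)$. Moreover $w=-Q(e_0,\cdot)$ for $e_0=(0,1)\in V$, and $R(\xi,\cdot)=Q((\lambda-\theta)^{-1}\xi,\cdot)$. The vectors $\xi$, $(\lambda-\theta)^{-1}\xi$, $\eta$, $e_0$ lie in $\xi^\perp$ and are independent. By (\ref{eq:indep}), the equation $Q(y,\cdot)=0$ defines a line through $\xi$ that is neither the line at infinity nor the tangent to $C^c$. This proves (2) for all four zeros.

Choose $e\in\Pi$ with $w(e)=1$ and $R(\xi,e)=0$. Then $e\equiv e_0+e'$ modulo $\xi$, with $e'\in D$. From $Q(e)=0$ we get $Q(e')=1$, so $e'\ne0$. The four vectors $\eta$ span $D$, on which $R'$ is non-degenerate. Hence $R'(y,e)=R'(\eta,e')\ne0$ for one of them, which proves (1).
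\end{proof}

Let $Y(\OO_v)$ be the set of points of $Y(k_v)$ with $z$ integral.

\begin{lemma}\label{lem:local}
For almost all places $v$, the following hold.
\begin{enumerate}
\item Every $x\in Y(k_v)$ lies in some $\Pi\in\G(k_v)$ such that $\PP(\Pi)\cap Y$ is a curve with a smooth point in $Y(\OO_v)$.
\item Some $\Pi\in\G(k_v)$ contains a point of $Y(\OO_v)$ and has $R|_l$ anisotropic.
\item Some $\Pi_1\in\G(k_v)$ contains a point of $Y(\OO_v)$ and has the following property. For each regular $\Pi$ close to $\Pi_1$, the conic $C$ has the form $\{o+\alpha e_1+\beta e_2:\alpha\beta=\delta\}$, and its points with $\alpha=1$ and with $\alpha$ a uniformizer lie in $Y(\OO_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reduction of the hyperplane $x^\perp$ is tangent to $Q=0$, so it differs from $w=0$. Its intersection with the reduction of $Y^c$ is geometrically integral and is not contained in $w=0$. By the Lang--Weil estimate, which is uniform in the hyperplane, this intersection has a smooth rational point with $w\ne0$. By Hensel's lemma, $Y(\OO_v)\cap x^\perp$ is Zariski dense in $Y^c\cap x^\perp$. As $Y$ is smooth, $R(x,\cdot)$ is non-zero on $x^\perp$. So there is $x'\in Y(\OO_v)$ with $Q(x,x')=0\ne R(x,x')$. By Witt's theorem, some $\Pi$ contains $x$ and $x'$, and $x'$ is a smooth point of its conic.

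(2) and (3). Choose $t\in\OO_v$ such that $F(t)$ is a unit and $(\lambda-t)F(\lambda)N_{L/k}(d)$ is the square of a unit. There is a point $x=(z,1)\in Y(\OO_v)$ above $t$. Its tangent space is
\[
\Theta=\bigl\{z\bigl(\sigma(t-\theta)^{-1}+r\sqrt d\bigr):\sigma\in k_v,\ r\in L_v\bigr\}\subset E_v .
\]
On $\Theta$, for variable $\lambda'$, we have
\[
Q_{\lambda'}=\frac{\lambda'-t}{F(t)}\,\sigma^2-\tau\bigl((\lambda'-\theta)(t-\theta)dr^2\bigr),
\]
with determinant $(\lambda'-t)F(\lambda')N_{L/k}(d)$. This quartic in $\lambda'$ is separable modulo $v$, so $Q=R=0$ is a curve of genus one in $\PP(\Theta)$ with good reduction. By the choice of $t$, the rulings of the surface $Q=0$ are defined over $\OO_v$. Either one maps the curve to $\PP^1$ with degree $2$. By Hasse's bound, the reduction of this map has both split and inert fibers. Lifting them, we obtain totally $Q$-isotropic planes $l\subset\Theta$ on which $R$ is hyperbolic or anisotropic, respectively. In the anisotropic case, $k_vx\oplus l$ proves (2).

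In the hyperbolic case, the conic of $\Pi_1=k_vx\oplus l$ is $\{x+\alpha e_1+\beta e_2:\alpha\beta=0\}$, where we take $e_1,e_2$ integral. The center and the asymptotic directions vary continuously with $\Pi$. For regular $\Pi$ close to $\Pi_1$ we therefore get the stated form, with $o,e_1,e_2$ integral and $\delta\ne0$ small.
\end{proof}

\section{Units and binary quartic forms}\label{sec:units}

In this section, $M/k$ is a quadratic field extension in which $v_0$ splits. The finite place $\p\ne v_0$ also splits in $M$, and $k_\p=\QQ_p$ with $p$ odd. We write $\ord$ for the valuation at $\p$; for a vector, it is the least valuation of a coordinate. For $\va=(a_1,a_2)$ and $h\in M$, put
\[
\iota(\va,h)=(ha_1^4,\ ha_1^3a_2,\ \dots,\ ha_2^4)\in M^5 .
\]

\begin{prop}\label{prop:units}
Let $f$ be a binary quartic form over $k$ with a simple zero $\va^*\in k_\p^2\setminus\{0\}$, and let $h^*\in M_\p$ have trace zero. Then there are solutions $(\va,h)\in k^2\times M$ of
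\begin{equation}\label{eq:h}
\Tr_{M/k}(h)=f(\va)N_{M/k}(h)
\end{equation}
for which $\iota(\va,h)$ is arbitrarily close in $(M\otimes_k\AAA_k^{v_0})^5$ to the adele that equals $\iota(\va^*,h^*)$ at $\p$ and $0$ elsewhere.
\end{prop}

After rescaling $h$ and $h^*$, we may assume that $f$ has coefficients in $\OO_k$ and that $\ord\va^*=0$. If $\va^*$ is proportional to a vector $\va\in k^2$, then $f(\va)=0$, and the proposition follows from strong approximation on the line $\Tr(h)=0$. We assume from now on that it is not. Put $\ell(\va)=a_1a_2^*-a_2a_1^*$. Then $f=\ell f_1$ over $\ZZ_p$, with $f_1(\va^*)\ne0$.

The next lemma is where the degree of $f$ matters.

\begin{lemma}\label{lem:quartic}
There is a constant $c_0$ with the following property. For each $j\ge0$, there are arbitrarily large $i$ and $\va\in\OO_k^2$ with $\ord\va\le c_0$ and $\ord\ell(\va)\ge i$, such that the integer $p^{-i}N_{k/\QQ}(f(\va))$ is non-zero and has no divisor greater than $1$ that is congruent to $0$, $1$ or $-1$ modulo $p^{i-j}$.
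\end{lemma}

\begin{proof}
Let $g=[k:\QQ]$. The condition $\ord\ell(\va)\ge i$ defines a sublattice of index $p^i$ in $\OO_k^2$. By Minkowski's theorem it contains a vector $\vb_i\ne0$ all of whose conjugates are $O(p^{i/2g})$. Suppose that $\vb_i=\beta_i\vb$ for all large $i$, with $\vb$ fixed and $\beta_i\in k$. The $\beta_i$ lie in a fixed fractional ideal, and $\ord\beta_i\ge i-O(1)$ because $\ell(\vb)\ne0$. Then $p^i\ll|N_{k/\QQ}\beta_i|\ll p^{i/2}$, which is absurd. So $\vb_i$ and $\vb_{i+1}$ are independent over $k$ for all $i$ in an infinite set $I$.

For $i\in I$, call these two vectors $\vb,\vb'$, ordered so that $\ord\vb\le\ord\vb'$. Let $i'\ge i$ be the minimum of $\ord\ell(\vb)$ and $\ord\ell(\vb')$. Then $\Delta=\det(\vb,\vb')$ satisfies
\[
0<|N_{k/\QQ}\Delta|\ll p^i,\qquad\ord\Delta\ge i'+\ord\vb .
\]
Hence $\ord\vb\le c_0$ for a constant $c_0$. Likewise $i'-i$ and the norm of the prime-to-$\p$ part of $\Delta$ are bounded. Consider the binary form
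\[
G_i(x,x')=p^{-i}N_{k/\QQ}f(x\vb+x'\vb')
\]
of degree $4g$. Its coefficients are integers of size $O(p^i)$.

The content of $G_i$ is bounded. By Gauss's lemma, it is $p^{-i}$ times the norm of the content of $f(x\vb+x'\vb')$. Away from $\p$, the latter divides $\Delta^4$ times the content of $f$. At $\p$, its valuation is at most $i'+\ord f_1(\vb)$. For large $i$ this is at most $i'+3c_0+\ord f_1(\va^*)$, since the direction of $\vb$ tends to that of $\va^*$.

Let $\mathcal X$ be the set of $\vx=(x,x')\in\ZZ^2$ congruent to $(1,0)$ modulo $p$. For $\vx\in\mathcal X$, the vector $\va=x\vb+x'\vb'$ has $\ord\va\le c_0$ and $\ord\ell(\va)\ge i$. Suppose that the lemma fails for some $j$. Then for all large $i\in I$ and all $\vx\in\mathcal X$ we can write
\[
G_i(\vx)=A\,(Bp^{i-j}+\delta),\qquad A\in\ZZ,\quad B\in\ZZ_{>0},\quad\delta\in\{0,1,-1\},
\]
with $B=1$ if $A=0$. For fixed $\vx$, the integers $A$ and $B$ are bounded independently of $i$. By a diagonal argument we may shrink $I$ so that, for each $\vx$, the triple $(A,B,\delta)$ is eventually constant.

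Let $G,H$ be the rational forms of degree $4g$ that take the eventual values $AB$ and $A\delta$ at $4g+1$ fixed pairwise non-proportional points of $\mathcal X$. Then $G_i=p^{i-j}G+H$ for large $i\in I$. Letting $i\to\infty$ gives $G(\vx)=AB$ and $H(\vx)=A\delta$ for every $\vx\in\mathcal X$. If $H\ne0$, the rational function $G/H$ thus takes integer values on a dense subset of $\PP^1(\RR)$. It is then a constant $B_0\ne0$, and $G_i=(B_0p^{i-j}+1)H$. If $H=0$, then $G_i=p^{i-j}G$. In both cases the content of $G_i$ is unbounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:units}]
Write $M_\p=\QQ_p^2$ and $h^*=(\eta,-\eta)$. We may assume $\eta\ne0$, since otherwise $h=0$ works. Let $T$ be the norm one torus of $M/k$. We take
\[
h=(1-u)/f(\va),\qquad u\in T(k),
\]
which satisfies (\ref{eq:h}). Fix a non-zero ideal $\mathfrak m\subset\OO_k$ prime to $\p$ and $v_0$. At the finite places other than $\p$ and $v_0$, it suffices to make $\va$ integral and $h$ divisible by $\mathfrak m$.

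Let $\Lambda\subset T(k)$ be the group of elements that are units at all finite places other than $v_0$. Let $T'$ be the product of the $T(k_v)$ over the archimedean $v\ne v_0$. By Dirichlet's unit theorem, $\Lambda$ is a finitely generated cocompact lattice in $T(k_{v_0})\times T'$. As $T(k_{v_0})=k_{v_0}^\times$ is not compact, infinitely many elements of $\Lambda$ project into one compact subset of $T'$. Let $T^0$ be the identity component of the closure of the image of $\Lambda$ in $T'$, and let $\Lambda_0\subset\Lambda$ be its preimage. Since $T^0$ is open in that closure, $\Lambda_0$ is infinite and has dense image in $T^0$. Since $T^0$ is divisible, the $\nu$-th powers in $\Lambda_0$ have dense image as well, for every $\nu\ge1$. Fix $\epsilon\in\Lambda_0$ of infinite order. The closure of $\epsilon^\ZZ$ in $T(k_\p)=\QQ_p^\times$ contains $1+p^{c_1}\ZZ_p$ for some $c_1\ge1$.

Take $i>j$ and $\va$ as in Lemma~\ref{lem:quartic}, with $j$ to be chosen. Let $\mathfrak n$ be the part of $\mathfrak mf(\va)$ prime to $\p$ and $v_0$, and let $\nu$ be the exponent of $(\OO_M/\mathfrak n\OO_M)^\times$. For a prime $\q$ of $k$ with residue characteristic $q$, the exponent of $(\OO_M/\q^r\OO_M)^\times$ divides $q^r((N\q)^2-1)$. If $\q\ne\p$ divides $f(\va)$, the lemma shows that $N\q\not\equiv\pm1\pmod{p^{i-j}}$, and that $\ord_\q f(\va)<i-j$ in case $q=p$. Hence
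\[
\ord\nu\le i-j+c_2,
\]
where $c_2$ is independent of $i$, $j$ and $\va$. So the closure of $\epsilon^{\nu\ZZ}$ contains $1+p^{i-j+c_1+c_2}\ZZ_p$.

Fix $j\ge\max(0,\,4c_0+c_1+c_2-\ord\eta)$, and let $i$ be large. We have $\va\equiv\gamma\va^*\pmod{p^i}$ for some $\gamma\in\ZZ_p$ with $\ord\gamma\le c_0$. Put $\delta=f(\va)\gamma^{-4}\eta$. Then $\ord\delta\ge i-4c_0+\ord\eta$, so
\[
u_\p=\bigl(1-\delta,\ (1-\delta)^{-1}\bigr)\in T(k_\p)
\]
lies in the closure of $\epsilon^{\nu\ZZ}$. Furthermore,
\[
\iota\Bigl(\va,\frac{1-u_\p}{f(\va)}\Bigr)=\iota\Bigl(\frac\va\gamma,\Bigl(\eta,\frac{-\eta}{1-\delta}\Bigr)\Bigr)
\]
tends to $\iota(\va^*,h^*)$ as $i\to\infty$.

Now fix a sufficiently large $i$ and its $\va$. Choose $u\in\epsilon^{\nu\ZZ}$ very close to $u_\p$. Multiply $u$ by a suitable $\nu(p-1)p^r$-th power in $\Lambda_0$, with $r$ large. This makes $u$ as close to $1$ in $T'$ as we wish, while it stays close to $u_\p$ and congruent to $1$ modulo $\mathfrak n$. The resulting $h$ has all the required properties.
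\end{proof}

\section{Strong approximation on the torsors}

\begin{proof}[Proof of Theorem~\ref{thm:torsor}]
For large $t\in k_{v_0}$ we have $t-\theta\in tL_{v_0}^{\times2}$. So if $b\notin k_{v_0}^\times N(E_{v_0}^\times)$, then $t$ is bounded on $Y(k_{v_0})$. It then takes only finitely many values on the rational points in any compact subset of $Y(\AAA_k^{v_0})$, and strong approximation fails.

Assume now that $b\in k_{v_0}^\times N(E_{v_0}^\times)$. Let $\Omega_v\subset Y(k_v)$ be non-empty open sets, with $\Omega_{v_0}=Y(k_{v_0})$ and with $\Omega_v=Y(\OO_v)$ outside a finite set $S$. We must find a rational point in all of them. Enlarge $S$ so that it contains $v_0$, the archimedean places, the places ramified in $k_E$, and the exceptions to Lemma~\ref{lem:local}.

\smallskip
\emph{Step 1: a conic meeting every $\Omega_v$.}
We first choose pairs $x_v\in\Pi_v$, with $x_v\in\Omega_v$ and $\Pi_v\in\G(k_v)$, at a finite set $S_1\supset S$ of places. For $v\in S\setminus\{v_0\}$ any pair will do.

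At $v_0$, take $\xi\in E_{v_0}^\times$ with $bN(\xi)\in k_{v_0}^\times$. This is a point at infinity of $Y^c$. By (\ref{eq:indep}) there is $\Pi_{v_0}\ni\xi$ on which $w$ and $R(\xi,\cdot)$ are independent. Then $R|_l$ is hyperbolic, and the conic is smooth and transversal to the line at infinity at $\xi$. Let $x_{v_0}$ be an affine point of it.

Next, choose one place outside $S$ and a pair as in Lemma~\ref{lem:local}(2). Finally, for each conjugacy class of $\Gal(k_E/k)$, choose a further place with this Frobenius class and a pair as in Lemma~\ref{lem:local}(3). We call these last places \emph{flexible}.

By Lemma~\ref{lem:WA}, there is $x\in Y(k)$ close to all the $x_v$. We take it in the dense open set of points that lie in some member of $\G^0$. The variety of pairs $x\in\Pi$ is smooth over $Y$, so after small changes we may assume $x\in\Pi_v$ for $v\in S_1$. At the finitely many $v\notin S_1$ with $x\notin Y(\OO_v)$, choose $\Pi_v\ni x$ by Lemma~\ref{lem:local}(1). Weak approximation on $\PP^3$ gives $\Pi\in\G^0(k)$ that contains $x$ and is close to all these $\Pi_v$. Its conic satisfies $C(k_v)\cap\Omega_v\ne\emptyset$ for every $v$.

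The points at infinity of $C$ are defined over a quadratic field extension $M/k$, in which $v_0$ and the flexible places split. The space $l$ is a one-dimensional $M$-vector space, with $R(he)=N_{M/k}(h)R(e)$. Let $o\in\Pi$ be the center of $C$, given by $w(o)=1$ and $R(o,l)=0$. The norm one torus $T$ of $M/k$ acts simply transitively on $C$ by $u\cdot x=o+u(x-o)$.

\smallskip
\emph{Step 2: a point with one denominator.}
Choose a finite set $S_2\supset S_1$ such that $T(\OO_v)\cdot x\subset Y(\OO_v)$ for $v\notin S_2$. By Hilbert's Theorem~90, there is an idele $m$ of $M$, trivial outside $S_2$, with $(m_v/\overline{m}_v)\cdot x\in\Omega_v$ for all $v$. At the flexible places, we choose this point to be the one with $\alpha=1$ in Lemma~\ref{lem:local}(3). We are then free to multiply $m$ by a uniformizer at a suitable place above any flexible place.

Put $k'=k_EM$. The flexible places split in $M$ and represent all Frobenius classes, so $\Gal(k'/M)=\Gal(k_E/k)$. Using one of them, we can make the Artin symbol of $m$ in $\Gal(k'/M)^{\mathrm{ab}}$ trivial. By class field theory, $m=m_0N_{k'/M}(\nu)$ for some $m_0\in M^\times$ and some idele $\nu$ of $k'$.

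Apply Lemma~\ref{lem:hecke} to $k'$, $S_2$ and $\nu$, obtaining $x'\in k'^\times$ and a prime $\mathfrak P$ above a place $\p$ of $k$. Put $m'=m_0N_{k'/M}(x')$ and
\[
x_1=(m'/\overline{m}')\cdot x\in C(k).
\]
Then $x_1\in\Omega_v$ for all $v\ne\p$. There are infinitely many choices for $\p$. So we may assume that $k_\p=\QQ_p$ with $p$ odd, that $\p$ splits completely in $k'$, and that $\p$ avoids any finite set depending on $\Pi$ and $x$.

The element $m'/\overline{m}'\in T(k_\p)=k_\p^\times$ has valuation $\pm1$. Hence $x_1$ has the same reduction on $C^c$ as one of the points at infinity, say $\xi$. The objects in Lemma~\ref{lem:general} are defined over $k'\subset k_\p$, and we may assume that the assertions of that lemma remain true modulo $\p$. The conics $\Gamma_{x_1}$ and $\Gamma_\xi$ have the same reduction. Thus $\Gamma_{x_1}$ is smooth, and by Hensel's lemma $Q$ has a simple zero $y^*\in\Gamma_{x_1}(k_\p)$ such that
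\begin{enumerate}
\item $R'(y^*,\cdot)$ is non-zero on $\Pi$, that is, $R'(y^*,x_1)\ne0$;
\item $Q(y^*,\cdot)=0$ is a line in $\PP(\Pi)$ meeting $C^c$ in $x_1$ and in a second point $x_2\in Y(\OO_\p)$.
\end{enumerate}
It suffices to approximate, off $v_0$, the adelic point that equals $x_2$ at $\p$ and $x_1$ elsewhere.

\smallskip
\emph{Step 3: a family of conics through $x_1$.}
Since $\Gamma_{x_1}$ has the rational point $y_0$, it is parametrized by a quadratic map $\va\mapsto y=y(\va)$ from $k^2$ to $W\cap x_1^\perp$. Put
\[
f=Q(y),\qquad\beta=R'(x_1,y),\qquad c=o-x_1\in l .
\]
Define $g=g(\va)\in l$ by requiring $R(g,e)=Q(y,e)$ for all $e\in l$. For $h\in M$, let
\begin{gather*}
e=h(fc+2\beta g),\qquad\sigma=-2R(g,hc)-2\beta R(g)N_{M/k}(h),\\
\Phi(\va,h)=x_1+e+\sigma y .
\end{gather*}
We claim that $\Phi(\va,h)\in Y$ whenever (\ref{eq:h}) holds. (For $f\ne0$, these points lie in the image of $\Pi$ under the $Q$-reflection in $y$.) We use the identity
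\[
R(e',he'')+R(e'',he')=\Tr(h)R(e',e'')\qquad(e',e''\in l).
\]
First,
\[
Q(y,e)=R(g,e)=fR(g,hc)+\beta\Tr(h)R(g)=-f\sigma/2,
\]
so $Q(\Phi)=2\sigma Q(y,e)+\sigma^2f=0$. Second, $R'(y)=R'(y,e)=0$ and $R(x_1,e)=-R(c,e)$. Therefore
\begin{align*}
R'(\Phi)&=R(x_1+e)+2\sigma\beta=R(e)-2R(c,e)+2\sigma\beta\\
&=\bigl(fN_{M/k}(h)-\Tr(h)\bigr)\bigl(fR(c)+4\beta R(c,g)\bigr)=0 .
\end{align*}
Since $w(\Phi)=1$, the claim follows.

The form $f$ is quartic in $\va$, while $y$, $\beta$ and $g$ are quadratic. So every term of $\Phi-x_1$ has bidegree $(4,1)$ or $(8,2)$ in $(\va,h)$. Hence
\[
\Phi(\va,h)=x_1+\Psi(\iota(\va,h))
\]
for a polynomial map $\Psi:M^5\to E$ over $k$ with $\Psi(0)=0$.

\smallskip
\emph{Step 4: removing the denominator.}
Let $\va^*\in k_\p^2$ correspond to $y^*$; it is a simple zero of $f$. Evaluate $\beta$ and $g$ at $\va^*$. Properties (1) and (2) of Step~2 give $\beta\ne0$ and $g\ne0$. The vector $e^*=x_2-x_1\in l_\p$ satisfies
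\[
R(g,e^*)=0,\qquad R(e^*)=-2R(x_1,x_2)\ne0,
\]
the latter because $C^c$ is smooth. So $R(g)\ne0$, and $e^*=2\beta h^*g$ for some $h^*\in M_\p$ of trace zero. For the pair $(\va^*,h^*)$ we have $e=e^*$, and $0=R'(\Phi)=R(x_2)+2\sigma\beta$ gives $\sigma=0$. Thus $\Phi(\va^*,h^*)=x_2$.

By Proposition~\ref{prop:units} and the adelic continuity of $\Psi$, there are points $\Phi(\va,h)\in Y(k)$ arbitrarily close in $Y(\AAA_k^{v_0})$ to the adelic point that equals $x_2$ at $\p$ and $x_1$ elsewhere.
\end{proof}

\section{Applications}

We first compare (\ref{eq:unb}) with the condition in \cite[Question~1.3]{DW}. This justifies the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:arch}
For archimedean $v$, the set $X_v^\unb$ consists of the points of $X^\sm(k_v)$ above the unbounded connected components of $t(X^\sm(k_v))$.
\end{lemma}

\begin{proof}
If $K_v$ has a factor $k_v$, then the norm maps are surjective and both sets equal $X^\sm(k_v)$. Otherwise $k_v=\RR$ and $K_v$ is a power of $\mathbb C$. Then (\ref{eq:unb}) says that $t$ is larger than all real roots of $P$ or smaller than all of them. The set $t(X^\sm(\RR))$ consists of the points where $P>0$ and the simple roots of $P$. As $P$ changes sign at a simple root, no component has a root in its interior. So the two conditions agree where $P(t)\ne0$, and we take closures.
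\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sextic}]
The field $K$ is a factor of $K\otimes_kL$ of degree $2$ over $L$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:arch}.
\end{proof}

For instance, the corollary applies to $c(t^3-2)=N_{K/\QQ}(z)$ for every $c\in\QQ^\times$ and every quadratic extension $K$ of $\QQ(\sqrt[3]2)$.

Hooley \cite{Ho} showed that $n+h_1$, $n+h_2$, $n+h_3$ are infinitely often simultaneously sums of two squares. Theorem~\ref{thm:torsor} allows three different forms and arbitrary congruence conditions.

\begin{cor}\label{cor:forms}
Let $h_1,h_2,h_3$ be distinct integers. Let $f_1,f_2,f_3$ be integral binary quadratic forms that are irreducible over $\QQ$ and not negative definite. Then the integral solutions of
\[
n+h_i=f_i(x_i,y_i)\qquad(i=1,2,3)
\]
are dense in the product over all primes $p$ of the sets of solutions in $\ZZ_p$. In particular, if there are solutions in every $\ZZ_p$, then there are integral solutions for infinitely many $n$.
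\end{cor}

\begin{proof}
Over $\QQ$, each $f_i$ is a multiple of the norm form of a quadratic field. So the system is (\ref{eq:Y}) with $L=\QQ^3$. Each $f_i$ represents $1$ over $\RR$, which gives real points and the condition at $v_0=\infty$.
\end{proof}

\begin{example}
Let $X$ be the surface $t(t-2)(t-10)=x^2+y^2$ of \cite[Example~6.2]{DW}. It is shown there that $\Br(X)$ is generated modulo constants by $(t,-1)$ and $(t-2,-1)$, and that these classes vanish on $X(\ZZ_p)$ for odd $p$. They also vanish on the real component $t\ge10$. By reciprocity and Theorem~\ref{thm:main}, the closure of $X(\ZZ)$ in $\prod_pX(\ZZ_p)$ is exactly the union of two sets: the finitely many integral points with $0\le t\le2$, and the points at whose $2$-adic component both classes vanish.
\end{example}

\end{document}
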